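\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{On Elliott's product representations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R(n)=(an+b)/(cn+d)$, where $ad\neq bc$. Elliott's theory determines which rationals are products of factors $R(n)^{\pm1}$. We determine how many factors are needed. Every such rational $r$ of height at most $H$ is a product of $O(\log H)$ factors with $n\leq H^{O(1)}$, and this order is best possible. If $(a,b)=(c,d)=1$, the least number of factors is
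$$\frac{|\log r|}{\sup_n|\log R(n)|}+O\big((\log H)^{1/2+\e}\big).$$
As applications we obtain:
\begin{itemize}
\item A multiplicative analogue of Vose's theorem on Egyptian fractions.
\item A new proof of Elliott's finite index theorem.
\item A gap inequality for additive functions with values in any seminormed abelian group.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $a,c\geq1$ and $b,d$ be integers with $ad\neq bc$, and let $n_0\geq0$ be an integer such that $an_0+b$ and $cn_0+d$ are positive. Put
$$R(n)=\frac{an+b}{cn+d}.$$
This paper concerns the number $h$ of factors needed in a representation
\begin{equation}\label{eq:rep}
r=R(n_1)^{\pm1}\cdots R(n_h)^{\pm1},\qquad n_1,\ldots,n_h\geq n_0,
\end{equation}
of a positive rational $r$. Repeated factors are allowed.

\begin{definition}[Length and height]
Let $G$ be the group of positive rationals having a representation \eqref{eq:rep}. The \emph{length} $\ell(r)$ of $r\in G$ is the least possible $h$. The \emph{height} of a positive rational is the larger of its numerator and denominator in lowest terms. We write $\Gamma$ for the group of positive rationals whose numerator and denominator are coprime to
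$$D=\Big(\frac{a}{(a,b)},\frac{c}{(c,d)}\Big).$$
\end{definition}

Representations of this kind are dual to a problem of K\'atai~\cite{katai} on the differences $f(an+b)-f(cn+d)$ of additive functions. They are a central subject of Elliott's monograph~\cite{elliott-book}, which contains the following result.

\begin{theoremA}[\cite{elliott-book}]
If $(a,b)=(c,d)=1$, then $G$ is a subgroup of finite index in $\Gamma$.
\end{theoremA}

Elliott and Kish~\cite{elliott-kish} later determined $G$ in terms of Dirichlet characters. These results are proved by classifying the homomorphisms that are trivial on $G$, and such a classification does not bound $h$.

The problem of bounding the number and the size of the factors also goes back to Elliott; see~\cite{elliott-book},~\cite{elliott-survey}. There is one evident restriction. If
$$\lambda:=\sup_{n\geq n_0}|\log R(n)|=\max\big(|\log R(n_0)|,\,|\log(a/c)|\big),$$
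then taking logarithms in \eqref{eq:rep} gives
\begin{equation}\label{eq:lower}
\ell(r)\geq|\log r|/\lambda.
\end{equation}
So an integer $r$ needs $\gg\log r$ factors, and the question is whether $O(\log r)$ always suffice. For special ratios such as $(n+1)/n$ this follows from binary expansions. For general ratios one can use Kloosterman sums to trade an integer for boundedly many smaller ones. Their product is larger than the original integer, however, and iterating gives only $\ell(r)\ll(\log r)^{C}$ for some $C>1$. To our knowledge, no bound of the right order was available in general. We first prove such a bound.

\begin{theorem}[Representations of logarithmic length]\label{thm:log}
There is a constant $C=C(a,b,c,d,n_0)$ such that, for $H\geq3$, every $r\in G$ of height at most $H$ has a representation \eqref{eq:rep} with $h\leq C\log H$ and $n_1,\ldots,n_h\leq H^C$.
\end{theorem}

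In the setting of Theorem~A, the bound \eqref{eq:lower} is in fact asymptotically sharp on the integers.

\begin{theorem}[Asymptotic formula for the length]\label{thm:asymp}
Suppose that $(a,b)=(c,d)=1$, and let $\e>0$. For $H\geq3$ and every $r\in G$ of height at most $H$ we have
$$\ell(r)=\frac{|\log r|}{\lambda}+O\big((\log H)^{1/2+\e}\big).$$
\end{theorem}

For example, if $R(n)=(3n+1)/(5n+2)$ and $n_0=0$, then an integer $r\geq3$ in $G$ has length $\log r/\log2+O((\log r)^{1/2+\e})$.

The error term cannot be replaced by $O(1)$. Indeed, $R(n)$ converges, so the elements of bounded length have countable closure, whereas $G$ is dense in $(0,\infty)$. We do not know whether the exponent $1/2$ is optimal.

\subsection{A further main result}

Both theorems come from the next one. It says that a rational of bounded size has length far below the logarithm of its height.

\begin{theorem}[Short representations for rationals of bounded size]\label{thm:core}
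Let $\e>0$ and $K\geq1$ be fixed, and let $H\geq3$. Every $r\in\Gamma$ of height at most $H$ with $|\log r|\leq K$ can be written as
$$r=r_0\,R(n_1)^{\pm1}\cdots R(n_h)^{\pm1},\qquad h\ll(\log H)^{1/2+\e},\quad n_0\leq n_j\ll H^{50},$$
where $r_0\in\Gamma$ has height $O(1)$. If $r\in G$, we may take $r_0=1$.
\end{theorem}

\section{Applications}

\subsection{Products of ratios of consecutive integers}

Vose~\cite{vose} proved that a fraction in $(0,1)$ with denominator $H$ is a sum of $O((\log H)^{1/2})$ distinct unit fractions. For $R(n)=(n+1)/n$ and $n_0=1$, the group $G$ contains all positive rationals, so Theorem~\ref{thm:core} gives a statement of the same shape for products.

\begin{corollary}[A multiplicative analogue of Vose's theorem]
Let $\e>0$ and $H\geq3$. Every rational in $[1,2]$ of height at most $H$ is a product of $O((\log H)^{1/2+\e})$ factors $1\pm1/n$ with $n\ll H^{50}$.
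\end{corollary}

\subsection{The finite index theorem}

Fix an element of $G\cap\Gamma$ other than $1$, such as $R(n_0+1)/R(n_0)$. Any $r\in\Gamma$ can be brought to bounded size by multiplying it by a power of this element. Theorem~\ref{thm:core} then shows that each coset of $G\cap\Gamma$ in $\Gamma$ contains a rational of bounded height.

\begin{corollary}
The group $G\cap\Gamma$ has finite index in $\Gamma$.
\end{corollary}

This recovers Theorem~A, which is not used anywhere in our arguments.

\subsection{Additive functions with values in a group}

Wirsing~\cite{wirsing} and Elliott~\cite{elliott-book} showed that a real additive function is controlled by its differences. Their estimates are sharper than the next one for real-valued functions, but they use the linear structure of $\mathbb{R}$. A bound for the length applies to every target group, by the triangle inequality.

\begin{corollary}[A gap inequality]
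Let $\e>0$ and $(a,b)=(c,d)=1$. There is a constant $C$, depending only on $\e,a,b,c,d,n_0$, with the following property. Let $f$ be a homomorphism from the positive rationals to an abelian group carrying a symmetric subadditive function $|\cdot|\geq0$ with $|0|=0$. If $H\geq3$ and $r\in G\cap[1/2,2]$ has height at most $H$, then
$$|f(r)|\leq C(\log H)^{1/2+\e}\max_{n_0\leq n\leq CH^{50}}|f(an+b)-f(cn+d)|.$$
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:reduction} deduces the main theorems from Proposition~\ref{prop:reduce}, which lowers the height of a rational using few factors. The remaining sections prove that proposition.

The basic move multiplies an integer $x$ by a number $k$, applies two factors $R(n)^{\pm1}$, and divides by a number $s$ much larger than $k$. Both $k$ and $s$ are products of about $(\log x)^{1/2}$ primes, drawn from fixed sets with fewer than $\log x$ elements. In Section~\ref{sec:smooth} we show that almost every integer has the expected number of moves leading out of it and into it. In Section~\ref{sec:walk} we use this to run a random walk that takes almost every $x$ down to $x^{o(1)}$ in about $(\log x)^{1/2}$ moves. Each prime is used many times along the way, so the product of the quotients $s/k$ is essentially determined by the size of $x$. It therefore nearly cancels from the ratio of two integers of similar size. Section~\ref{sec:all} passes from almost all integers to all integers.

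Some of the ingredients have precedents. Applegate and Lagarias~\cite{applegate-lagarias} used auxiliary multipliers to force a descent in the $3x+1$ semigroup. Tao~\cite{tao} followed almost all Collatz orbits across many scales by means of approximately invariant logarithmic measures. Counting congruences among products of small primes is the basis of the work of Konyagin and Soundararajan~\cite{konyagin-sound} on $S$-unit equations. Applying the large sieve to powers of a sum over primes is an idea going back to Linnik~\cite{linnik}.

\section{Notation and preliminaries}

\subsection{Asymptotic notation}

Implied constants may depend on $a,b,c,d,n_0$ and on the fixed parameters $\e,K,\theta$. The parameter $X$ is always large in terms of these, and $L=\log X$. We write $\varphi$ for Euler's function and $\Omega(n)$ for the number of prime factors of $n$ with multiplicity. A star on a character sum restricts it to primitive characters.

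\subsection{Exponent vectors}

For a positive rational $r$, let $\nu(r)=(v_p(r))_p$ be its vector of valuations. For a finitely supported real vector $z=(z_p)_p$ indexed by the primes, put
$$\|z\|=\sum_p|z_p|\log p,\qquad\Lambda(z)=\sum_pz_p\log p,\qquad|z|_2^2=\sum_pz_p^2.$$
Then $\Lambda(\nu(r))=\log r$ and $|\Lambda(z)|\leq\|z\|$. The logarithm of the height of $r$ lies between $\|\nu(r)\|/2$ and $\|\nu(r)\|$.

\subsection{Normalized ratios}

For $n\geq n_0$ let $E(n)=R(n)/R(n_0)$. The common factors $(a,b)$ and $(c,d)$ cancel from this quotient, so $E(n)\in\Gamma$. Also $|\log E(n)|\ll1$. Put
$$u=a(cn_0+d),\qquad v=c(an_0+b),\qquad M=(an_0+b)(cn_0+d).$$
These are positive integers, $u-v=ad-bc\neq0$, and
\begin{equation}\label{eq:normal}
E(n_0+Mt)=\frac{ut+1}{vt+1}\qquad(t\geq0).
\end{equation}

\subsection{Two standard estimates}

The multiplicative large sieve~\cite[Theorem 7.13]{ik} gives
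\begin{equation}\label{eq:LS}
\sum_{f\leq F}\ \sideset{}{^*}\sum_{\chi\bmod f}\Big|\sum_{h\leq N}c_h\chi(h)\Big|^2\leq(F^2+N)\sum_{h\leq N}|c_h|^2
\end{equation}
for any complex numbers $c_h$. The Brun--Titchmarsh inequality~\cite[Theorem 6.6]{ik}, partial summation and the bound $f/\varphi(f)\ll\log\log(3f)$ give
\begin{equation}\label{eq:BT}
\sum_{\substack{X^{1/8}<p\leq X^{1/4}\\p\equiv h\ (\mathrm{mod}\ f)}}\frac1p\ll\frac{\log L}{f}
\end{equation}
for all $f\leq X^{1/20}$ and all integers $h$.

\section{Proofs of the main theorems}\label{sec:reduction}

\begin{proposition}[Height reduction]\label{prop:reduce}
Fix $0<\theta\leq1/20$, and let $X$ be large. There is a vector $\sigma$ with $\|\sigma\|\ll1$ having the following property. For every $r\in\Gamma$ of height at most $X^{1/25}$, there is a product $w$ of $O(L^{1/2+2\theta})$ factors $E(n)^{\pm1}$ with $n_0\leq n\leq X^2$ such that
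$$\|\nu(r/w)-(\log r)\sigma\|\ll L^{1-\theta/4}.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:core} assuming Proposition~\ref{prop:reduce}]
Let $\theta=\min(\e/2,1/20)$ and $\rho=E(n_0+1)\neq1$. We may assume that $K\geq|\log\rho|$. If $H$ is bounded we take $r_0=r$.

Otherwise apply Proposition~\ref{prop:reduce} with $X=H^{25}$. Since $|\log r|\leq K$, we obtain
$$\|\nu(r/w)\|\ll L^{1-\theta/4},\qquad|\log(r/w)|\ll L^{1/2+2\theta}.$$
Hence, for a suitable integer $j\ll L^{1/2+2\theta}$, the rational $r'=\rho^jr/w\in\Gamma$ satisfies $|\log r'|\leq K$ and has height at most $H^{1/2}$. Repeat this with $(r',H^{1/2})$ in place of $(r,H)$ until the height is bounded. The total number of factors used is
$$\ll\sum_{i\geq0}(2^{-i}\log H)^{1/2+2\theta}\ll(\log H)^{1/2+\e}.$$
Each $E(n)$ accounts for two factors $R(\cdot)^{\pm1}$, so the first claim follows.

If $r\in G$, then $r_0$ belongs to a fixed finite subset of $G$. Fixing a representation of each element of that subset proves the second claim.
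\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By \eqref{eq:rep}, there is an integer $i$ with $rR(n_0)^{-i}\in\Gamma$. If $R(n_0)\in\Gamma$, we can take $i=0$. Otherwise $v_p(R(n_0))\neq0$ for some $p\mid D$, and the identity $v_p(r)=iv_p(R(n_0))$ shows that $i\ll\log H$. With $\rho$ as above, choose $j\ll\log H$ so that $r'=rR(n_0)^{-i}\rho^j$ satisfies $|\log r'|\ll1$. Then $r'\in G\cap\Gamma$ has height at most $H^{O(1)}$, and we apply Theorem~\ref{thm:core} to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The lower bound is \eqref{eq:lower}. For the upper bound, note that the coprimality assumptions give $G\subset\Gamma$. For either $n=n_0$ or $n=n_0+\lceil\log H\rceil$ we have $|\log R(n)|=\lambda+O(1/\log H)$. Let $j=\lfloor|\log r|/\lambda\rfloor\ll\log H$. With the appropriate sign, $r'=rR(n)^{\pm j}$ satisfies $|\log r'|\ll1$, and the logarithm of its height is $\ll(\log H)(\log\log H)$. Theorem~\ref{thm:core}, with $\e/2$ in place of $\e$, now gives
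$$\ell(r)\leq j+\ell(r')\leq\frac{|\log r|}{\lambda}+O\big((\log H)^{1/2+\e}\big),$$
as required.
\end{proof}

\section{Lemmas on smooth multipliers}\label{sec:smooth}

For the rest of the paper, fix $0<\theta\leq1/20$ and set
\begin{gather*}
y=L^{1+\theta},\qquad J=\lceil L^{1-\theta}\rceil,\qquad m=\lceil L^{1/2-2\theta}\rceil,\qquad m'=\lceil(1-\theta/10)m\rceil,\\
T=\lceil L/m\rceil,\qquad\delta=m/y,\qquad X_0=\exp(L^{3/4}).
\end{gather*}
These choices ensure that
\begin{equation}\label{eq:params}
\frac{m^2y}{J^2}\leq2L^{-\theta},\qquad\frac{my}{J^2}\leq2L^{-1/2+\theta},\qquad\frac{J}{m^2}\leq2L^{3\theta},\qquad T\delta\ll L^{-\theta}.
\end{equation}

For a set $\mathcal{R}$ of at least $J$ primes in $(y,2y]$, write $S_{\mathcal{R}}(\chi)=|\mathcal{R}|^{-1}\sum_{p\in\mathcal{R}}\chi(p)$. A product of $i$ independent uniform elements of $\mathcal{R}$ is at most $(2y)^i$, and it takes each value with probability at most $i!/J^i$. Applying \eqref{eq:LS} to its distribution with $i=2j$, we obtain
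\begin{equation}\label{eq:moment}
\sum_{f\leq(2y)^j}\ \sideset{}{^*}\sum_{\chi\bmod f}|S_{\mathcal{R}}(\chi)|^{4j}\leq2(2y)^{2j}\frac{(2j)!}{J^{2j}}\leq2\Big(\frac{4jy}{J}\Big)^{2j}\qquad(j\geq1).
\end{equation}

\begin{lemma}[Choice of the primes]\label{le:primes}
There are disjoint sets $\mathcal{P},\mathcal{Q}\subset(y,2y]$, each consisting of $J$ primes congruent to $1$ modulo $uv$, such that
$$\max\big(|S_{\mathcal{P}}(\chi)|,|S_{\mathcal{Q}}(\chi)|\big)\leq3/4$$
for every non-principal character $\chi$ whose modulus belongs to $\mathcal{P}\cup\mathcal{Q}$.
\end{lemma}

\begin{proof}
By the prime number theorem in progressions, there are two disjoint sets of $J+\lfloor J/8\rfloor$ primes in $(y,2y]$ congruent to $1$ modulo $uv$. By \eqref{eq:moment} with $j=1$, only $O(L^{4\theta})=o(J)$ primitive characters of conductor at most $2y$ have an average of modulus greater than $1/2$ on either set. Delete $\lfloor J/8\rfloor$ primes from each set, including any that are conductors of such characters. For the remaining moduli, the sum of a non-principal character over either remaining set has modulus at most $\frac12\cdot\frac98J+\frac18J\leq\frac34J$.
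\end{proof}

Fix such sets. Let $p_1,\ldots,p_m\in\mathcal{P}$ and $q_1,\ldots,q_{m'}\in\mathcal{Q}$ be chosen uniformly and independently, and put
$$s=p_1\cdots p_m,\qquad k=q_1\cdots q_{m'}.$$
Then $k$ and $s$ are coprime to each other and to $u-v$, both are congruent to $1$ modulo $uv$, and both are at most $\exp(L^{1/2})$.

For $U\in\{u,v\}$ we use the notation
$$\langle F\rangle_U=\sum_{\substack{X_0<x\leq X\\x\equiv1\ (\mathrm{mod}\ U)}}\frac UxF(x).$$
Suppose that $F$ is periodic with period coprime to $U$ and with mean $\overline F$, and that its period and its supremum norm are at most $\exp(O(L^{1/2}))$. Summing over each residue class separately gives
\begin{equation}\label{eq:periodic}
\langle F\rangle_U=\overline F\log(X/X_0)+O(X_0^{-1/2}).
\end{equation}

\begin{lemma}[Concentration of the number of moves]\label{le:degree}
Let $\{U,V\}=\{u,v\}$, and let $(A,B)$ be either $(k,s)$ or $(s,k)$. Define
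$$W_{p_1,q_1}(x)=\E\big[B\,1_{B\mid VAx+U-V}\ \big|\ p_1,q_1\big].$$
Then $\E\,\langle|W_{p_1,q_1}-1|\rangle_U\ll\delta L$.
\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to character sums.}
Write $B1_{B\mid VAx+U-V}-1=F_{A,B}(x)+F_B^0(x)$, where
$$F_{A,B}(x)=B1_{B\mid VAx+U-V}-\frac{B}{\varphi(B)}1_{(x,B)=1},\qquad F_B^0(x)=\frac{B}{\varphi(B)}1_{(x,B)=1}-1.$$
The mean of $|F_B^0|$ is $2(1-\varphi(B)/B)\leq2m/y$, so by \eqref{eq:periodic} this term contributes $O(\delta L)$.

Let $(A',B')$ be a copy of $(A,B)$ that uses the same $p_1,q_1$ and is otherwise independent. Since $L^{-2+7\theta}\leq\delta^2$, the Cauchy--Schwarz inequality reduces the lemma to the estimate
\begin{equation}\label{eq:goal}
\E\,\langle F_{A,B}F_{A',B'}\rangle_U\ll L\cdot L^{-2+7\theta}.
\end{equation}

Let $g=(B,B')$. The conditions $B\mid VAx+U-V$ and $B'\mid VA'x+U-V$ place $x$ in reduced classes modulo $B$ and $B'$, and they are compatible exactly when $A\equiv A'\pmod g$. On expanding $F_{A,B}F_{A',B'}$, the first of the four products therefore has mean $g1_{A\equiv A'\ (\mathrm{mod}\ g)}$. Each of the other three has mean $g/\varphi(g)$, up to its sign. Thus the mean of $F_{A,B}F_{A',B'}$ is
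$$g1_{A\equiv A'\ (\mathrm{mod}\ g)}-\frac{g}{\varphi(g)}=\frac{g}{\varphi(g)}\sum_{\substack{\chi\bmod g\\\chi\neq\chi_0}}\chi(A)\overline{\chi(A')}.$$

Let $\mathcal{R}\in\{\mathcal{P},\mathcal{Q}\}$ be the set from which the primes of $A$ are drawn, and let $n=\Omega(A)-1\geq m'-1$. The pair $(A,A')$ is independent of $g$, and $\E\,\chi(A)\overline{\chi(A')}=|S_{\mathcal{R}}(\chi)|^{2n}$. Also $g/\varphi(g)\leq2$. Passing to primitive characters and using \eqref{eq:periodic}, we see that \eqref{eq:goal} follows from
\begin{equation}\label{eq:goal2}
\sum_{j=1}^m\Sigma_j\ll L^{-2+7\theta},\qquad\text{where}\quad\Sigma_j=\sum_{\Omega(f)=j}\P(f\mid g)\sideset{}{^*}\sum_{\chi\bmod f}|S_{\mathcal{R}}(\chi)|^{2n}.
\end{equation}
Here $f$ runs over products of the $J$ primes available to $B$, so $y^j<f\leq(2y)^j$.

\textbf{Step 2: proof of \eqref{eq:goal2}.}
By the union bound, a given product of $i$ primes divides the unshared part of $B$ with probability at most $(m/J)^i$. The shared prime divides $f$ with probability at most $j/J$. Hence, by \eqref{eq:params},
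\begin{equation}\label{eq:divides}
\P(f\mid g)\leq\Big(\frac mJ\Big)^{2j}+\frac jJ\Big(\frac mJ\Big)^{2j-2}\leq3jL^{3\theta}\Big(\frac mJ\Big)^{2j}.
\end{equation}

For $j=1$, Lemma~\ref{le:primes} gives $\Sigma_1\leq2yJ(3/4)^{2n}\ll L^{-2}$.

For $2\leq j\leq n/2$, we have $|S_{\mathcal{R}}(\chi)|^{2n}\leq|S_{\mathcal{R}}(\chi)|^{4j}$. By \eqref{eq:params}, the quantity $4jmy/J^2$ is at most $1/2$ and also at most $8jL^{-1/2+\theta}$. So \eqref{eq:moment} and \eqref{eq:divides} give
$$\Sigma_j\leq6jL^{3\theta}\Big(\frac{4jmy}{J^2}\Big)^{2j}\ll j^54^{-j}L^{-2+7\theta}.$$
The sum over these $j$ is acceptable.

Finally, let $n/2<j\leq m$, and put $i=\min(j,n)$. A residue class modulo $f$ contains at most $2^i$ integers in $[1,(2y)^i]$. By orthogonality,
$$\sum_{\chi\bmod f}|S_{\mathcal{R}}(\chi)|^{2n}\leq\sum_{\chi\bmod f}|S_{\mathcal{R}}(\chi)|^{2i}\leq f\,\frac{2^i\,i!}{J^i}\leq\frac{(4y)^jj!}{J^i}.$$
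There are at most $\binom{J+j-1}{j}\leq(2J)^j/j!$ choices of $f$, so
$$\Sigma_j\leq3jL^{3\theta}\Big(\frac{8m^2y}{J^2}\Big)^jJ^{j-i}.$$
In this range $j\geq2m/5$ and $j-i\leq\theta m/10+1$. Moreover $8m^2y/J^2\leq L^{-\theta/2}$ and $J\leq L$. Therefore $\Sigma_j\leq3mL^{1+3\theta-\theta m/10}\ll L^{-3}$. This proves \eqref{eq:goal2}.
\end{proof}

\section{Descent for almost all integers}\label{sec:walk}

Let $\mu=\E\,\nu(s/k)$. We have $\|\mu\|\leq2m\log(2y)$ and
$$\Lambda(\mu)\geq m\log y-m'\log(2y)\gg m\log y.$$
Hence $\sigma:=\mu/\Lambda(\mu)$ satisfies $\|\sigma\|\ll1$. This will be the vector in Proposition~\ref{prop:reduce}.

For a positive rational $r$, let $N(r)$ be the infimum of the numbers $C\geq0$ for which there is a product $w$ of at most $CT$ factors $E(n)^{\pm1}$, with $n_0\leq n\leq X^2$, such that
$$\|\nu(r/w)-(\log r)\sigma\|\leq CL^{1-\theta/4}.$$
From the definition,
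\begin{equation}\label{eq:subadd}
N(rr')\leq N(r)+N(r'),\qquad N(1/r)=N(r).
\end{equation}
Moreover, $N(r)\ll1$ if $r$ has height at most $X_0$, or if $r=E(n)$ with $n_0\leq n\leq X^2$. As $T\ll L^{1/2+2\theta}$, Proposition~\ref{prop:reduce} will follow once we know that $N(r)\ll1$ for all $r\in\Gamma$ of height at most $X^{1/25}$.

\begin{proposition}[Height reduction for almost all integers]\label{prop:most}
There is a set $\mathcal{E}\subset[1,X]$ of integers with
$$\sum_{x\in\mathcal{E}}\frac1x\ll L^{1-\theta/5}$$
such that $N(x)\ll1$ for every positive integer $x\leq X$ outside $\mathcal{E}$ that is congruent to $1$ modulo $u$ or modulo $v$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a weighted graph.}
The vertices are the pairs $\mathbf{x}=(U,x)$ with $U\in\{u,v\}$, $x\geq1$ and $x\equiv1\pmod U$. We always write $V$ for the other element of $\{u,v\}$. Give $\mathbf{x}$ the mass $\pi(\mathbf{x})=U/x$, and call it \emph{active} if $X_0<x\leq X$. The total mass $Z$ of the active vertices satisfies $Z\asymp L$.

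Let $\mathbf{x}=(U,x)$ be active, and let $(k,s)$ be a possible value of our random pair such that $s\mid Vkx+U-V$. Define $t$ and $x'$ by
$$kx=Ut+1,\qquad sx'=Vt+1.$$
Since $k\equiv s\equiv1\pmod{UV}$ and $U(Vt+1)=Vkx+U-V$, these are positive integers, and $x'\equiv1\pmod V$. We draw an edge $e$, labelled $(k,s)$, from $\mathbf{x}$ to $\mathbf{x}'=(V,x')$. Along this edge $X_0\ll t\leq X^{3/2}$ and
\begin{equation}\label{eq:move}
\frac{x}{x'}=\frac{Ut+1}{Vt+1}\cdot\frac sk.
\end{equation}
By \eqref{eq:normal}, the first factor on the right is $E(n)^{\pm1}$ for some $n\leq X^2$. Since $s/k\geq2^{-m}y^{\theta m/10-1}$, we have $x'\leq x\exp(-m)$. Hence every path has at most $T$ edges. Note also that an edge into $\mathbf{x}'$ is determined by its label, which must satisfy $k\mid Usx'+V-U$.

Put
$$W^+(\mathbf{x})=\E\big[s1_{s\mid Vkx+U-V}\big],\qquad W^-(\mathbf{x}')=\E\big[k1_{k\mid Usx'+V-U}\big].$$
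The two cases of Lemma~\ref{le:degree} give
\begin{equation}\label{eq:degrees}
\sum_{\mathbf{x}\text{ active}}\pi(\mathbf{x})|W^{\pm}(\mathbf{x})-1|\ll\delta L.
\end{equation}

Let $\P(k,s)$ be the probability of the label $(k,s)$. We attach three weights to $e$:
$$\omega_0(e)=\P(k,s)\,s\,\pi(\mathbf{x}),\qquad\omega_1(e)=\P(k,s)\frac{ks}{t+1},$$
$$\omega(e)=\frac{\omega_1(e)}{\max(1,W^+(\mathbf{x}))\max(1,W^-(\mathbf{x}'))}.$$
The last maximum is omitted when $\mathbf{x}'$ is not active. We have $s\pi(\mathbf{x})=ks/(t+1/U)$ and $k\pi(\mathbf{x}')=ks/(t+1/V)$. It follows that
$$(1-O(1/X_0))\,\omega_0(e)\leq\omega_1(e)\leq\omega_0(e),\qquad\omega_1(e)\leq\P(k,s)\,k\,\pi(\mathbf{x}').$$
So the total $\omega_1$-weight leaving an active vertex $\mathbf{x}$ is at most $\pi(\mathbf{x})W^+(\mathbf{x})$, and the total entering it is at most $\pi(\mathbf{x})W^-(\mathbf{x})$. Consequently
\begin{equation}\label{eq:subinv}
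\sum_{e\text{ out of }\mathbf{x}}\omega(e)\leq\pi(\mathbf{x}),\qquad\sum_{e\text{ into }\mathbf{x}}\omega(e)\leq\pi(\mathbf{x})
\end{equation}
for all active $\mathbf{x}$. Using the inequality $1-\alpha\beta\leq(1-\alpha)+(1-\beta)$ for $\alpha,\beta\in[0,1]$, together with \eqref{eq:degrees}, we also obtain
\begin{equation}\label{eq:loss}
\sum_e|\omega_0(e)-\omega(e)|\ll\frac{L}{X_0}+\sum_{\mathbf{x}\text{ active}}\pi(\mathbf{x})\big(|W^+(\mathbf{x})-1|+|W^-(\mathbf{x})-1|\big)\ll\delta L.
\end{equation}

\textbf{Step 2: a random walk.}
Start at an active vertex $\mathbf{x}$ chosen with probability $\pi(\mathbf{x})/Z$. When the walk is at an active vertex $\mathbf{x}$, it follows an outgoing edge $e$ with probability $\omega(e)/\pi(\mathbf{x})$, and with the remaining probability it is killed. It stops on reaching a vertex that is not active.

The first bound in \eqref{eq:subinv} shows that this is well defined. The second shows, by induction, that at any given time the walk is at a given active vertex $\mathbf{x}$ with probability at most $\pi(\mathbf{x})/Z$. By \eqref{eq:degrees} and \eqref{eq:loss}, the probability of being killed at a given step is therefore at most
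$$\frac1Z\sum_{\mathbf{x}\text{ active}}\Big(\pi(\mathbf{x})-\sum_{e\text{ out of }\mathbf{x}}\omega(e)\Big)\ll\delta.$$
By \eqref{eq:params}, the probability that the walk is ever killed is $O(T\delta)=O(L^{-\theta})$.

\textbf{Step 3: the product of the labels.}
For $1\leq i\leq T$, let $\xi_i=\nu(s/k)-\mu$ if the walk follows an edge labelled $(k,s)$ at step $i$, and let $\xi_i=0$ if it follows no edge at that step. Let $\eta_i$ be the conditional expectation of $\xi_i$ given the walk before step $i$.

We always have $\|\nu(s/k)-\mu\|\ll m\log y$. Using \eqref{eq:loss} to replace $\omega$ by $\omega_0$, we get
$$\E\|\eta_i\|\leq\frac1Z\sum_{\mathbf{x}\text{ active}}\pi(\mathbf{x})\,\Big\|\E\big[s1_{s\mid Vkx+U-V}(\nu(s/k)-\mu)\big]\Big\|+O(\delta m\log y).$$
The primes $p_1,\ldots,p_m$ are exchangeable, as are $q_1,\ldots,q_{m'}$. So the inner expectation equals
$$\E\big[W_{p_1,q_1}(x)\big(m\nu(p_1)-m'\nu(q_1)-\mu\big)\big],$$
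where $W_{p_1,q_1}$ is as in Lemma~\ref{le:degree} with $(A,B)=(k,s)$. The vector $m\nu(p_1)-m'\nu(q_1)-\mu$ has mean zero and norm $O(m\log y)$. We may thus replace $W_{p_1,q_1}$ by $W_{p_1,q_1}-1$, and Lemma~\ref{le:degree} gives
\begin{equation}\label{eq:drift}
\E\|\eta_i\|\ll\delta m\log y.
\end{equation}

By \eqref{eq:periodic}, the edges with a given label $(k,s)$ have total $\omega_0$-weight $O(\P(k,s)L)$. The walk therefore uses this label at step $i$ with probability $O(\P(k,s))$, and so
$$\E|\xi_i-\eta_i|_2^2\leq\E|\xi_i|_2^2\ll\E|\nu(s/k)-\mu|_2^2\leq m+m'.$$
The vectors $\xi_i-\eta_i$ are martingale differences supported on the $2J$ primes of $\mathcal{P}\cup\mathcal{Q}$. By orthogonality, the Cauchy--Schwarz inequality and \eqref{eq:drift},
$$\E\Big\|\sum_{i\leq T}\xi_i\Big\|\ll(JTm)^{1/2}\log y+T\delta m\log y\ll L^{1-\theta/2}\log L.$$
By Markov's inequality and Step 2, with probability $1-O(L^{-\theta/5})$ the walk is not killed and satisfies $\|\sum_i\xi_i\|\leq L^{1-\theta/4}$. Call such a walk \emph{successful}.

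\textbf{Step 4: conclusion.}
Let $\mathcal{E}$ be the set of $x$ for which some active vertex $(U,x)$ starts no successful walk. Then
$$\sum_{x\in\mathcal{E}}\frac1x\ll ZL^{-\theta/5}\ll L^{1-\theta/5}.$$

Suppose that a successful walk starts at $(U,x)$ and has $j\leq T$ edges. It ends at an integer not exceeding $X_0$. Multiplying the identities \eqref{eq:move} along the walk, we find a product $w$ of $j$ factors $E(n)^{\pm1}$, with $n\leq X^2$, such that
$$\|\nu(x/w)-j\mu\|\leq\log X_0+L^{1-\theta/4}\ll L^{1-\theta/4}.$$
Applying $\Lambda$ and using $|\log w|\ll T$ gives $\log x=j\Lambda(\mu)+O(L^{1-\theta/4})$. Since $\mu=\Lambda(\mu)\sigma$ and $\|\sigma\|\ll1$, we conclude that $N(x)\ll1$. The integers $x\leq X_0$ satisfy this bound trivially.
\end{proof}

\section{Proof of Proposition~\ref{prop:reduce}}\label{sec:all}

We remove the exceptional set by expressing an arbitrary integer in terms of four integers outside it.

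\begin{lemma}\label{le:all}
Every positive integer $Q\leq X^{1/20}$ with $Q\equiv1\pmod u$ satisfies $N(Q)\ll1$.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be as in Proposition~\ref{prop:most}. In this proof $p$ runs over the primes in $(X^{1/8},X^{1/4}]$ that are congruent to $1$ modulo $uv$. Then $\sum_p1/p\asymp1$, and a positive integer up to $X$ is divisible by at most eight such primes.

Call $p$ \emph{good} if there is a positive integer $h\leq X^{1/2}$ with $h\equiv1\pmod u$ and $h,ph\notin\mathcal{E}$, and \emph{bad} otherwise. By \eqref{eq:subadd}, a good prime satisfies $N(p)\ll1$. The integers $h\leq X^{1/2}$ outside $\mathcal{E}$ with $h\equiv1\pmod u$ have reciprocal sum $\gg L$. Hence
$$L\sum_{p\text{ bad}}\frac1p\ll\sum_p\ \sum_{h:\,ph\in\mathcal{E}}\frac1{ph}\leq8\sum_{x\in\mathcal{E}}\frac1x\ll L^{1-\theta/5}.$$

Now consider the pairs $(p,t)$ with
$$X^{1/2}<t\leq X^{3/4},\qquad Q\mid ut+1,\qquad p\mid vt+1,$$
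and give each the weight $Q/t$. For fixed $p$, the integer $t$ runs over one residue class modulo $pQ\leq X^{3/10}$, so the corresponding weights sum to $\asymp L/p$. The total weight is therefore $\gg L$, while the pairs with $p$ bad have weight $O(L^{1-\theta/5})$.

To each pair we associate the integers
$$x=\frac{ut+1}{Q}\equiv1\pmod u,\qquad z=\frac{vt+1}{p}\equiv1\pmod v.$$
Both are at most $X$. The value of $x$ determines $t$ and leaves at most eight choices of $p$, and $Q/t\ll1/x$. So the pairs with $x\in\mathcal{E}$ have weight $O(L^{1-\theta/5})$.

Next, the identity $u(vt+1)=v(ut+1)+u-v$ gives
$$upz\equiv u-v\pmod Q.$$
This forces $(z,Q)\mid u-v$. As $(u,Q)=1$, for fixed $z$ it confines $p$ to one residue class modulo $Q/(z,Q)\gg Q$. Since $p$ and $z$ determine $t$, and $Q/t\ll Q/(pz)$, the bound \eqref{eq:BT} shows that the pairs with $z\in\mathcal{E}$ have weight
$$\ll(\log L)\sum_{z\in\mathcal{E}}\frac1z\ll L^{1-\theta/5}\log L.$$

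All three exceptional weights are $o(L)$. Thus some pair has $p$ good and $x,z\notin\mathcal{E}$. For this pair
$$Q=\frac{ut+1}{vt+1}\cdot\frac{pz}{x},$$
and the lemma follows from \eqref{eq:normal}, \eqref{eq:subadd} and Proposition~\ref{prop:most}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
An integer coprime to $u$ becomes congruent to $1$ modulo $u$ after multiplication by a positive integer not exceeding $u$. So Lemma~\ref{le:all} and \eqref{eq:subadd} give $N(r)\ll1$ for every $r$ of height $O(X^{1/25})$ whose numerator and denominator are coprime to $u$.

Since $u$ has $O(1)$ prime factors, it remains to prove that $N(p^j)\ll1$ when $p\mid u$, $p\nmid D$ and $p^j\leq X^{1/25}$. We may assume that $j>v_p(ad-bc)$, as otherwise $p^j$ is bounded.

Write $a'n+b'=(an+b)/(a,b)$ and $c'n+d'=(cn+d)/(c,d)$, so that $D=(a',c')$. Suppose that $p\nmid a'$. By the Chinese remainder theorem, there is an integer $n$ with $n_0\leq n\ll p^j$ such that $v_p(a'n+b')=j$ and
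$$n\equiv n_0\pmod{q^{v_q(M)+1}}\qquad\text{for every prime }q\mid u\text{ with }q\neq p.$$
Then $v_q(E(n))=0$ for these primes $q$. The greatest common divisor of $a'n+b'$ and $c'n+d'$ divides $ad-bc$, so $v_p(c'n+d')\leq v_p(ad-bc)$. Hence $v_p(E(n))=j+O(1)$.

It follows that $p^j/E(n)$ is a bounded power of $p$ times a rational of height $O(p^j)$ whose numerator and denominator are coprime to $u$. By the first paragraph and \eqref{eq:subadd}, we get $N(p^j)\ll1$.

If instead $p\mid a'$, then $p\nmid c'$. The same argument then applies with the two linear forms exchanged and with $E(n)^{-1}$ in place of $E(n)$.
\end{proof}

\end{document}
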